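\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\algtext*{EndIf}
\algtext*{EndFor}

\title{Linear-Time Separators for Minor-Free and Induced-Minor-Free Graphs\\ from a Single Collision Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the linear-time separator theorems of Le and Spalding-Jamieson, with better running times. One algorithm finds:
\begin{enumerate}
\item a balanced separator of size $O(h\log h\sqrt n)$ in a $K_h$-minor-free graph, in expected time $O(h^4(m+n))$;
\item a balanced separator of size $O(\log|V(H)|\sqrt{m(|V(H)|+|E(H)|)})$ in an $H$-induced-minor-free graph, in expected time $O(|V(H)|^4(m+n))$.
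\end{enumerate}
The earlier exponent was $7$ in both cases. The excluded graph enters our proof through one lemma, which says that two random paths collide with noticeable probability. The new step uses this lemma to show that, under any vertex weights, either some ball is large or a few sets with small neighborhoods already separate the graph. A standard random partition then gives the separator. No optimization problem, online learning, or second minor construction is needed.
\end{abstract}

\section{Introduction}

A recursive algorithm built on graph separators can be no faster than its routine for finding them. This paper concerns that routine for graphs excluding a minor or an induced minor. Throughout, $G=(V,E)$ has $n\ge2$ vertices and $m$ edges. A set $S\subseteq V$ is a \emph{balanced separator} if every component of $G-S$ has at most $3n/4$ vertices.

\paragraph{Minor-free graphs.}
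Alon, Seymour and Thomas~\cite{AST} extended the planar separator theorem~\cite{LT} to $K_h$-minor-free graphs, with size $O(h^{3/2}\sqrt n)$. The optimal size $O(h\sqrt n)$ was reached only recently, by Conroy, Le and Spalding-Jamieson~\cite{CLS} and independently by Lin~\cite{Lin}. Those proofs are not aimed at linear time. The first linear-time algorithm with the right dependence on $n$ is due to Bonnet, Korhonen, Le, Li and Masa\v{r}\'{\i}k~\cite{BKLLM}. It repeatedly reweights the vertices and gives size $O(h^{13}\sqrt n)$.

\paragraph{Induced-minor-free graphs.}
These graphs, which include string graphs, may be dense, so their separators are measured against $m$. Korhonen and Lokshtanov~\cite{KL} bounded their multicommodity flows by a probabilistic construction of induced minors. Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak~\cite{DRSW} combined that bound with a second, metric construction of induced minors, and obtained separators of size $O_H(\sqrt m)$ in polynomial time.

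\paragraph{Linear time for both classes.}
Le and Spalding-Jamieson~\cite{LS} achieved nearly optimal size in expected linear time for both classes. They analyze a reweighting scheme through a non-convex program and Follow the Regularized Leader, and bound the program by importing the probabilistic construction. Each round calls a subroutine that implements the metric construction to find two large sets far apart, cuts one off by region growing, and repeats. To our knowledge this is the only proof of their theorems.

\begin{question}\label{q}
Is one construction of the excluded graph enough to prove both theorems?
\end{question}

\subsection{Our results}

We show that it is. The next two theorems are the main results of~\cite{LS}, with the exponent $7$ lowered to $4$; see Table~\ref{tab}. The excluded graph always has at least two vertices.

\begin{theorem}\label{thm:minor}
In a $K_h$-minor-free graph, a balanced separator of size $O(h\log h\sqrt n)$ can be found in expected time $O(h^4(m+n))$.
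\end{theorem}

\begin{theorem}\label{thm:induced}
In an $H$-induced-minor-free graph, a balanced separator of size
\[O\Bigl(\log|V(H)|\sqrt{m(|V(H)|+|E(H)|)}\Bigr)\]
can be found in expected time $O(|V(H)|^4(m+n))$.
\end{theorem}

The only results we use without proof are the Lov\'asz Local Lemma and Dial's shortest-path algorithm.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Excluded & Reference & Separator size & Running time\\
\midrule
Minor $K_h$ & \cite{BKLLM} & $O(h^{13}\sqrt n)$ & $O(h^{13}n)$\\
 & \cite{LS} & $O(h\log h\sqrt n)$ & $O(h^7(m+n))$\\
 & Theorem~\ref{thm:minor} & $O(h\log h\sqrt n)$ & $O(h^4(m+n))$\\
\midrule
Induced minor $H$ & \cite{DRSW} & $O(h\log h\sqrt m)$ & polynomial\\
 & \cite{LS} & $O(\log h\sqrt{km})$ & $O(h^7(m+n))$\\
 & Theorem~\ref{thm:induced} & $O(\log h\sqrt{km})$ & $O(k^2(m+n))$\\
\bottomrule
\end{tabular}
\caption{Here $h=|V(H)|$ and $k=|V(H)|+|E(H)|\le h^2$. The times in \cite{LS} and in this paper are expected times.}\label{tab}
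\end{table}

\subsection{Technical overview}

Let $k=|V(H)|+|E(H)|$. A \emph{connector} is a family of paths from one root to many vertices.

\paragraph{Step 1: Paths must collide.}
Among $\Theta(k)$ connectors, two random paths collide with probability $\Omega(1/k)$, since otherwise the Local Lemma assembles $H$ from them (Lemma~\ref{lem:collision}). The argument is that of Korhonen and Lokshtanov~\cite{KL}, which Le~\cite{Le} adapted to ordinary minors. We prove the form we need in full.

\paragraph{Step 2: Reweighting.}
While some ball of small radius holds most of the vertices, we take its shortest-path tree as a connector and raise the weights along its paths. Later connectors then rarely collide with earlier ones, so Step~1 ends the process within $O(k)$ rounds. The scheme comes from~\cite{BKLLM}, and our weights are essentially those of~\cite{LS}. We analyze them by two direct inequalities.

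\paragraph{Step 3: Covering by a few small sets.}
It remains to find a separator when no large ball turns up. This is the longest part of~\cite{LS}, and it is where our argument is new. Call a set \emph{small} if its neighborhood of a suitable radius misses a quarter of the vertices. We delete $O(k)$ random balls, which are small. Then, as long as a large component survives, we grow a connected \emph{core} in it until a ball around the core is about to stop being small, and we delete that ball.

The cores are far apart, and each is close to most vertices. They therefore form connectors that rarely collide, and Step~1 applies again: after $O(k)$ cores no large component is left. So $O(k)$ small sets separate the graph. One random partition in the style of C\u{a}linescu, Karloff and Rabani~\cite{CKR} turns them into a thin separator. It loses the logarithm of the number of sets, which is the factor $\log h$ in both theorems.

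Growing far-apart connected sets is an idea of~\cite{DRSW}, who trace it to Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS}. Locating the stopping point with a random vertex is from~\cite{LS}. In~\cite{DRSW,LS} the sets become branch sets of a subdivided clique, and each failed attempt to build it yields one far pair. Using them as a cover removes the subdivided clique, the far pairs, and the loop of region-growing steps. It also reduces the cost of a round from $O(h^5)$ shortest-path computations to $O(k)$.

\section{Preliminaries}

A \emph{model} of $H$ in $G$ consists of disjoint nonempty connected sets $X_a\subseteq V$, for $a\in V(H)$, such that $X_a$ and $X_b$ are joined by an edge whenever $ab\in E(H)$. It is \emph{induced} if no other pair of these sets is joined by an edge. We treat two settings together.
\begin{itemize}
\item \textbf{Minor setting:} $G$ has no model of $H$, and $\Gamma(u)=\{u\}$ for all $u\in V$.
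\item \textbf{Induced setting:} $G$ has no induced model of $H$, and $\Gamma(u)$ consists of $u$ and its neighbors.
\end{itemize}
In both, $z\in\Gamma(u)$ if and only if $u\in\Gamma(z)$. Two vertex sets or paths \emph{collide} if one contains a vertex $u$ and the other meets $\Gamma(u)$. We fix
\[
k=|V(H)|+|E(H)|,\qquad t=2\cdot10^6\,k,\qquad M=\sum_{u\in V}|\Gamma(u)|.
\]
Thus $M=n$ in the minor setting and $M=n+2m$ in the induced setting. Constants are not optimized.

Given positive integer vertex weights $w$, the weight $w(P)$ of a path is the total weight of its vertices, \emph{including both ends}. Let $d(u,v)$ be the least weight of a $u$--$v$ path, so that $d(u,u)=w(u)$. Put $d(A,v)=\min_{u\in A}d(u,v)$ and $B(A,r)=\{v:d(A,v)\le r\}$. The function $d$ is symmetric and obeys the triangle inequality, so $B(B(A,r),s)\subseteq B(A,r+s)$. Dial's algorithm~\cite{Dial}, which is Dijkstra's algorithm with a bucket for each distance, computes $B(A,r)$ with its distances and a shortest-path forest in time $O(m+n+r)$.

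\begin{lemma}[Local Lemma~\cite{EL}; see~\cite{AS}]\label{lem:lll}
Consider finitely many events, each determined by a subset of a family of independent random variables. Suppose each event has probability at most $p$ and shares variables with at most $\Delta$ of the events, itself included. If $3p\Delta\le1$, then with positive probability no event occurs.
\end{lemma}

\section{Balanced Separators from Vertex Reweighting}\label{sec:reweight}

A \emph{connector} $P$ consists of a root, a set of \emph{terminals} in $V$, and a path $P(v)$ from the root to each terminal $v$. If $v$ is not a terminal, we put $P(v)=\varnothing$. The \emph{collision probability} of connectors $P_1,\dots,P_t$ is
\[
\kappa=\Pr[P_i(v)\text{ and }P_j(v')\text{ collide}],
\]
where $i,j\in\{1,\dots,t\}$ and $v,v'\in V$ are independent and uniform.

\begin{lemma}[Collision lemma]\label{lem:collision}
If every two of the connectors $P_1,\dots,P_t$ have at least $n/12$ common terminals, then $\kappa>23/t$.
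\end{lemma}

This lemma, proved in Section~\ref{sec:collision}, is our only use of the excluded graph. In Section~\ref{sec:cut} we derive the following subroutine from it.

\begin{theorem}\label{thm:cut}
Let $w$ be positive integer vertex weights with sum $W$, and let $D\ge1$ be an integer. In expected time $O(k(m+n+D))$, the algorithm \textsc{BallOrSeparator}$(w,D)$ returns either a vertex $x$ with $|B(x,11D)|>2n/3$, or a balanced separator of size $O(W\log k/D)$.
\end{theorem}

\subsection{The algorithm}

Both main theorems are cases of the following one.

\begin{theorem}\label{thm:main}
In either setting, Algorithm~\ref{alg:main} returns a balanced separator of size $O(\log k\sqrt{kM})$ in expected time $O(k^2(m+n))$.
\end{theorem}

\begin{algorithm}[H]
\caption{\textsc{Separator}$(G,k)$}\label{alg:main}
\begin{algorithmic}[1]
\If{$M<t$} \Return $V$ \EndIf
\State $D\gets\lfloor\sqrt{M/t}\rfloor$
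\For{$j=1,\dots,t$}
\State $w_j(u)\gets|\Gamma(u)|+\bigl\lceil D\sum_{i<j}\sum_{z\in\Gamma(u)}p_i(z)\bigr\rceil$ for all $u\in V$
\State run \textsc{BallOrSeparator}$(w_j,D)$
\If{it returns a separator $S$} \Return $S$ \EndIf
\State $x\gets$ the vertex it returns
\State $P_j\gets$ the connector given by a shortest-path tree from $x$ to the terminals $B(x,11D)$, under $w_j$
\State $p_j(z)\gets|\{v:z\in P_j(v)\}|/n$ for all $z\in V$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}
If $M<t$, then $|V|\le M\le\sqrt{tM}$. So assume $M\ge t$, which gives $D\ge\frac12\sqrt{M/t}$ and $tD^2\le M$. By construction, every path of $P_j$ has $w_j$-weight at most $11D$.

\emph{Size.} For each $i$, with $v$ uniform in $V$,
\[
\sum_{u\in V}\sum_{z\in\Gamma(u)}p_i(z)=\sum_{z\in V}|\Gamma(z)|\,p_i(z)\le\sum_{z\in V}w_i(z)\,p_i(z)=\E_v\bigl[w_i(P_i(v))\bigr]\le11D.
\]
Hence every $w_j$ has sum at most $M+n+11tD^2\le13M$. By Theorem~\ref{thm:cut}, a returned separator has size $O(M\log k/D)=O(\log k\sqrt{kM})$.

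\emph{Termination.} Suppose that all $t$ rounds produce connectors. Any two of them have more than $n/3$ common terminals. For every $j$ and every path $Q$ of $P_j$, a union bound gives
\[
\sum_{i<j}\Pr_v[P_i(v)\text{ collides with }Q]\le\sum_{u\in Q}\sum_{i<j}\sum_{z\in\Gamma(u)}p_i(z)\le\frac{w_j(Q)}{D}\le11.
\]
So the pairs with $i<j$ contribute at most $11t/t^2$ to $\kappa$, and so do those with $i>j$. The pairs with $i=j$ contribute at most $1/t$. Thus $\kappa\le23/t$, contradicting Lemma~\ref{lem:collision}.

\emph{Time.} The numbers $np_j(z)$ are subtree sizes, and we keep their running sums. Each of the $O(k)$ rounds therefore takes $O(m+n)$ time and one call to Theorem~\ref{thm:cut}, with $D=O(m+n)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:minor} and~\ref{thm:induced}]
In both cases $k\le|V(H)|^2$. For Theorem~\ref{thm:minor}, apply Theorem~\ref{thm:main} with $H=K_h$ and $M=n$. For Theorem~\ref{thm:induced}, first test whether $\varnothing$ is a balanced separator. If it is not, some component has more than $3n/4$ vertices, so $M=n+2m=O(m)$ and Theorem~\ref{thm:main} gives the stated bounds.
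\end{proof}

\subsection{Proof of Lemma~\ref{lem:collision}}\label{sec:collision}

Replace each vertex $x$ of $H$ by a cycle of length $\deg(x)+3$, attaching the edges at $x$ to distinct vertices of the cycle. The resulting graph $J$ has $3k$ edges, and all its degrees are $2$ or $3$. Contracting the cycles gives $H$, so a model of $J$ yields a model of $H$, and an induced one yields an induced one. We assume $\kappa\le23/t$ and construct such a model of $J$.

Independently choose a uniform index $i_a\in\{1,\dots,t\}$ for each vertex $a$ of $J$, and a uniform ordering of $V$ for each edge of $J$. For an edge $e=ab$, let $v_e$ be the first common terminal of $P_{i_a}$ and $P_{i_b}$ in the ordering of $e$. For each of the $6k$ incidences $(a,e)$ of $J$, put $Q_{a,e}=P_{i_a}(v_e)$. For each pair of incidences $(a,e),(b,f)$ with $a\ne b$ and $e\ne f$, call it a \emph{bad event} that $Q_{a,e}$ and $Q_{b,f}$ collide.

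Given all the indices, $v_e$ and $v_f$ are independent, and each takes any one value with probability at most $12/n$. Since $i_a$ and $i_b$ are independent and uniform, a bad event has probability at most $p=144\cdot23/t$. It is determined by the variables of $e$, of $f$, and of their ends. At most $10$ edges have an end in common with $e$ or $f$. They carry at most $20$ incidences, each of which occurs in fewer than $6k$ events. So we may take $\Delta=120k$, and $3p\Delta<1$. By Lemma~\ref{lem:lll}, we can fix a choice in which no bad event occurs.

For each edge $e=ab$, the paths $Q_{a,e}$ and $Q_{b,e}$ meet at $v_e$. The root of $Q_{a,e}$ is not on $Q_{b,e}$, because it also lies on $Q_{a,f}$ for a second edge $f$ at $a$. For one end $a$ of $e$, shorten $Q_{a,e}$ so that it stops just before its first vertex on $Q_{b,e}$. The two paths are now disjoint and joined by an edge, and both keep their roots.

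Let $X_a$ be the union of the paths $Q_{a,e}$ over the edges $e$ at $a$. It is connected, since these paths share a root. For $a\ne b$, a path of $X_a$ can collide with a path of $X_b$ only if both belong to an edge $ab$ of $J$, and we have just made those two disjoint and adjacent. So the sets $X_a$ form a model of $J$, which is induced in the induced setting. This is a contradiction. \qed

\section{Computing a Large Ball or a Balanced Separator}\label{sec:cut}

We now prove Theorem~\ref{thm:cut}. Call a vertex \emph{heavy} if its weight exceeds $D$. There are at most $W/D$ heavy vertices. Let $G'$ be obtained from $G$ by deleting them. In this section all distances and balls are taken in $G'$, and the ball around a heavy vertex is empty. We still write $n=|V|$. A ball of $G'$ is contained in the corresponding ball of $G$, so it suffices to find a large ball in $G'$.

A set $U$ \emph{breaks} $G'$ if no component of $G'-U$ has more than $3n/4$ vertices. A set $A\subseteq V(G')$ is \emph{small} if $|B(A,D)|\le3n/4$. A \emph{core} is a connected set $X\subseteq V(G')$ with
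\[
|B(X,4D)|\le3n/4\qquad\text{and}\qquad|B(X,5D)|>2n/3.
\]
We need two lemmas, neither of which involves $H$. The first is proved in Section~\ref{sec:core}.

\begin{lemma}\label{lem:core}
Given a connected set $C\subseteq V(G')$ with $|C|>3n/4$, we can find in expected time $O(m+n+D)$ either a core contained in $C$ or a vertex $x$ with $|B(x,4D)|>2n/3$.
\end{lemma}

The second is a vertex version of the random partition of~\cite{CKR}.

\begin{lemma}\label{lem:round}
Given small sets $A_1,\dots,A_q$ whose union breaks $G'$, we can find in expected time $O(q(m+n+D))$ a set $S$ that breaks $G'$ and has size at most $2(1+\ln q)W/D$.
\end{lemma}

\begin{proof}
Independently choose a uniform radius $r\in\{1,\dots,D\}$ and a uniform ordering of the sets. Say that $A_i$ \emph{reaches} a vertex $v$ of $G'$ if $d(A_i,v)\le r+w(v)$. Assign $v$ to the first set that reaches it, if there is one. Put $v$ in $S$ if its distance from that set exceeds $r$.

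If $u\notin S$ is assigned to $A_i$, then $d(A_i,u)\le r$, so $A_i$ reaches every neighbor of $u$. Hence two adjacent vertices of $G'-S$ are either assigned to the same set or both unassigned. A component of $G'-S$ assigned to $A_i$ lies in $B(A_i,D)$. An unassigned component avoids $\bigcup_iA_i$, because each set reaches its own vertices. Either way the component has at most $3n/4$ vertices, so $S$ breaks $G'$.

Fix $v$ and number the sets in nondecreasing order of distance from $v$. For $v$ to be assigned to $A_i$ and put in $S$, we need $r<d(A_i,v)\le r+w(v)$, which has probability at most $w(v)/D$. For such an $r$, all of $A_1,\dots,A_i$ reach $v$. So $A_i$ must also come first among these, which has probability $1/i$. Summing over $i$ and $v$ gives $\E|S|\le(1+\ln q)W/D$. We repeat until $|S|$ is at most twice this bound. Each trial succeeds with probability at least $1/2$ and needs only the distances within the balls $B(A_i,2D)$.
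\end{proof}

\begin{algorithm}[H]
\caption{\textsc{BallOrSeparator}$(w,D)$}\label{alg:cut}
\begin{algorithmic}[1]
\State choose $x_1,\dots,x_t\in V$ independently and uniformly\label{line:start}
\If{$|B(x_i,11D)|>2n/3$ for some $i$} \Return $x_i$ \EndIf
\State $\mathcal A\gets\{B(x_i,10D):1\le i\le t\}$
\For{$i=1,\dots,t$}
\If{$\bigcup\mathcal A$ breaks $G'$}
\State \Return the heavy vertices together with the set $S$ given by Lemma~\ref{lem:round} for $\mathcal A$
\EndIf
\State apply Lemma~\ref{lem:core} to the largest component of $G'-\bigcup\mathcal A$
\If{it gives a vertex $x$} \Return $x$ \EndIf
\State $X_i\gets$ the core it gives; add $B(X_i,3D)$ to $\mathcal A$
\EndFor
\State start again from line~\ref{line:start}\label{line:restart}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
The family $\mathcal A$ has at most $2t$ members, and they are small because $|B(x_i,11D)|\le2n/3$ and $|B(X_i,4D)|\le3n/4$. So any output of Algorithm~\ref{alg:cut} is as claimed. One pass takes expected time $O(k(m+n+D))$. It remains to show that a pass reaches line~\ref{line:restart} with probability at most $1/5$.

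Let $U=\bigcup_iB(x_i,10D)$ and, for independent uniform $v,v'\in V$, let
\[
\theta=\Pr_{v,v'}[v\notin U\text{ and }v'\in B(v,10D)].
\]
Fix $v$ and put $\beta=|B(v,10D)|/n$. Over the choice of $x_1,\dots,x_t$ and $v'$, the event above has probability $(1-\beta)^t\beta\le1/t$. Hence $\E\theta\le1/t$, and $\theta>5/t$ with probability at most $1/5$. We show that reaching line~\ref{line:restart} forces $\theta>5/t$.

So suppose the pass has produced cores $X_1,\dots,X_t$. Then $U$ does not break $G'$, so $|U|<n/4$. We turn $X_i$ into a connector $P_i$ with any root in $X_i$ and with terminals $B(X_i,5D)\setminus U$. For a terminal $v$, let the \emph{tail} $Q_i(v)$ be a path of weight at most $5D$ from $X_i$ to $v$ in $G'$. Let $P_i(v)$ be a path from the root to $v$ within $X_i\cup Q_i(v)$. Any two of these connectors have more than $n-\frac n3-\frac n3-\frac n4=\frac n{12}$ common terminals, so Lemma~\ref{lem:collision} gives $\kappa>23/t$.

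Each core avoids $B(X_i,3D)$ for every earlier core $X_i$, so distinct cores are at distance more than $3D$. All vertices of $G'$ have weight at most $D$. Hence distinct cores do not collide, and a path of weight at most $D$ collides with at most one core. Cut a tail greedily into maximal subpaths of weight at most $D$. Two consecutive pieces together weigh more than $D$, so there are at most $9$ pieces. Thus \emph{each tail collides with at most $9$ cores}.

If $P_i(v)$ and $P_j(v')$ collide, then one of the following holds.
\begin{enumerate}
\item $Q_i(v)$ collides with $X_j$. (This includes the case $i=j$.) Given $i$ and $v$, at most $9$ values of $j$ allow this, so it has probability at most $9/t$.
\item $Q_j(v')$ collides with $X_i$. This also has probability at most $9/t$.
\item The two tails collide. Then $d(v,v')\le10D$, and $v\notin U$ because $v$ is a terminal. This has probability at most $\theta$.
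\end{enumerate}
Therefore $23/t<\kappa\le18/t+\theta$, that is, $\theta>5/t$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:core}}\label{sec:core}

List $C$ as $c_1,c_2,\dots$ in breadth-first order, so that every prefix is connected. Put $B_j=B(\{c_1,\dots,c_j\},4D)$, with $B_0=\varnothing$. If $|B_1|>2n/3$, return $c_1$. Otherwise we look for an index $j$ with
\begin{equation}\label{eq:index}
|B_{j-1}|\le3n/4\qquad\text{and}\qquad|B_j|>2n/3.
\end{equation}
Such an index is at least $2$, and $X=\{c_1,\dots,c_{j-1}\}$ is then a core. Indeed, $c_j$ has a neighbor of weight at most $D$ in $X$, so $B_j\subseteq B(X,5D)$.

Choose $y\in V$ uniformly. If $B(y,4D)$ meets $C$, take the least $j$ with $c_j\in B(y,4D)$, which is also the least $j$ with $y\in B_j$, and test~\eqref{eq:index}. Repeat until the test succeeds. A trial computes at most three balls.

Let $a$ be the last index with $|B_a|\le2n/3$, and let $b$ be the first with $|B_b|>3n/4$. The latter exists because $B_{|C|}\supseteq C$. Each of the more than $n/12$ vertices $y\in B_b\setminus B_a$ gives $a<j\le b$, and hence satisfies~\eqref{eq:index}. So the expected number of trials is at most $12$. \qed

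\begin{thebibliography}{BKL$^+$25}
\bibitem[AS16]{AS} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}, 4th edition, Chapter~5. Wiley, 2016.
\bibitem[AST90]{AST} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.
\bibitem[BKL$^+$25]{BKLLM} \'E.~Bonnet, T.~Korhonen, H.~Le, J.~Li and T.~Masa\v{r}\'{\i}k. Separator theorem for minor-free graphs in linear time. arXiv:2512.01587.
\bibitem[CKR01]{CKR} G.~C\u{a}linescu, H.~Karloff and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SODA} 2001.
\bibitem[CLS26]{CLS} J.~Conroy, H.~Le and J.~Spalding-Jamieson. $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$. arXiv:2611.00663.
\bibitem[CSSS21]{CSSS} M.~Chudnovsky, A.~Scott, P.~Seymour and S.~Spirkl. Pure pairs. II. All subdivisions of a graph. \emph{Combinatorica} 41 (2021).
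\bibitem[Dia69]{Dial} R.~B.~Dial. Algorithm 360: Shortest-path forest with topological ordering. \emph{Commun. ACM} 12 (1969), 632--633.
\bibitem[DRSW26]{DRSW} J.~Davies, P.~Rz\k{a}\.zewski, J.~Spalding-Jamieson and B.~Walczak. Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs. arXiv:2610.23792.
\bibitem[EL75]{EL} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.
\bibitem[KL24]{KL} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: Separator theorem, subexponential algorithms, and improved hardness of recognition. \emph{SODA} 2024.
\bibitem[Le26]{Le} H.~Le. A separator for minor-free graphs beyond the flow barrier. arXiv:2605.05494.
\bibitem[Lin26]{Lin} X.~Lin. On separators in $K_h$-minor-free graphs. arXiv:2610.40270.
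\bibitem[LS26]{LS} H.~Le and J.~Spalding-Jamieson. Flow-optimal separators for minor-free and induced-minor-free graphs in linear time via Follow the Regularized Leader. arXiv:2611.05756.
\bibitem[LT79]{LT} R.~J.~Lipton and R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36 (1979), 177--189.
\end{thebibliography}

\end{document}
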